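\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Stab}{Stab}
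\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title[Stability manifolds in positive characteristic]{Stability manifolds of varieties with trivial Albanese in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety in characteristic $p>0$, and suppose that no non-constant map from a curve to $X$ trivializes all unipotent vector bundles. We prove that every Bridgeland stability condition on $X$ is geometric, and that the whole stability manifold is contractible when $X$ is a surface. This applies to varieties with trivial Albanese in each dimension $\geq 2$, including wild analogues of Beauville surfaces and compact quotients of Drinfeld's symmetric spaces. It follows that a question of Fu, Li and Zhao has a negative answer in every positive characteristic.
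\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a smooth projective variety $X$, Bridgeland \cite{Bri07} attaches a complex manifold $\Stab(X)$ whose points are stability conditions on $\D^b(X)$. The most accessible points are the \emph{geometric} ones, for which the skyscraper sheaves are stable and share one phase. It is much harder to control all of $\Stab(X)$. For K3 surfaces this is the subject of the recent papers \cite{FLL,Ouc}, and from dimension three on there can be infinitely many connected components \cite{Nor,OY}. So one would like to know which varieties have only geometric stability conditions.

Among curves, these are the ones of positive genus \cite{Bri07,Mac}. Fu, Li and Zhao \cite{FLZ} extended this to varieties with finite Albanese morphism. They then asked for the converse \cite[Question 4.11]{FLZ}: \emph{if the Albanese morphism of $X$ is not finite, must $X$ carry a non-geometric stability condition?}

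The main test cases are the free quotients $Y/G$, where $Y$ has finite Albanese morphism and $Y/G$ does not. Surfaces of Beauville type, whose Albanese variety is a point, are of this kind. For complex surfaces $Y/G$, Dell \cite{Del} and Dell--Heng--Licata \cite{DHL} showed that the geometric stability conditions fill one connected component. Their method sees the stability conditions that are compatible with tensoring by representations of $G$. This is an open and closed condition, so it gives no information on other components, and the existence of such components is left as a question in \cite{Del}.

We settle the question of Fu, Li and Zhao in positive characteristic, and determine the whole stability manifold for a family of surfaces of Beauville type.

\begin{theorem}[Corollary \ref{cor-main}]\label{thm-1.1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $n\geq 2$. There is a smooth projective $n$-fold $X$ over $k$, with ample canonical bundle and $\Alb(X)=0$, on which every stability condition is geometric. For $n=2$, the manifold $\Stab(X)$ is connected and contractible.
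\end{theorem}

As far as we know, no variety of positive dimension with trivial Albanese was previously known to have only geometric stability conditions, over any field.

Theorem \ref{thm-1.1} comes from a general criterion. A vector bundle is \emph{unipotent} if it is an iterated extension of copies of $\oh_X$. We call $X$ \emph{unipotently large} if, for every non-constant map $f\colon C\to X$ from a smooth projective curve, some unipotent bundle has non-trivial pullback along $f$.

\begin{theorem}[Theorems \ref{thm-geo} and \ref{thm-surface}]\label{thm-1.2}
Let $X$ be a unipotently large smooth projective variety over $k$. Then
\begin{enumerate}
\item every locally finite stability condition on $\D^b(X)$, numerical or not, is geometric, and
\item if $\dim X=2$, then $\Stab(X)\cong\CC\times\Omega(X)$, where $\Omega(X)$ is the contractible open set of Definition \ref{def-omega}.
\end{enumerate}
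\end{theorem}

The hypothesis holds when the Albanese morphism is finite, and it descends to free quotients by $p$-groups. It also holds for quotients of Drinfeld's symmetric spaces by residually-$p$ torsion-free cocompact lattices, where no cover with non-trivial Albanese enters the argument.

The proof in \cite{FLZ} rests on Polishchuk's theorem that numerical stability conditions are invariant under $\Pic^0(X)$ \cite[Theorem 3.5.1]{Pol}. We keep their plan of showing that the factors of a skyscraper sheaf have finite support, but we replace $\Pic^0(X)$ by the category of all unipotent bundles. Tensoring by such a bundle preserves every extension-closed subcategory, so it is compatible with every stability condition in every component. In characteristic $p$, these bundles can detect all curves even when $\Pic^0(X)$ is finite. Part (2) also needs a description of the geometric locus. For complex surfaces this description is due to \cite{FLZ,Del}, and its contractibility to Rekuski \cite{Rek}. We give a proof in characteristic $p$, based on Koseki's form of the Bogomolov inequality \cite{Kos}.

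We stress that the questions of \cite{FLZ,Del} were raised for complex varieties, and that we do not decide the complex case. For threefolds, the statement about quotients by $p$-groups is false over $\CC$ (Remark \ref{rmk-igusa}). For complex surfaces we expect it to hold (Conjecture \ref{conj}).

\subsection*{Notation and conventions}
\begin{itemize}
\item Unless stated otherwise, the ground field $k$ is algebraically closed of characteristic $p>0$, and $X$ is a connected smooth projective variety over $k$. Points are closed points.
\item A \emph{curve} is smooth, projective and connected, unless it is described as a subvariety. A \emph{cover} of a curve is a finite morphism from another curve, possibly inseparable.
\item Cohomology sheaves are written $\cH^i(-)$, and cohomology objects for a heart $\cA$ are written $\cH^i_{\cA}(-)$.
\item We abbreviate Harder--Narasimhan to HN.
\end{itemize}

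\subsection{Plan of the paper}
Section \ref{sec-large} introduces unipotently large varieties and constructs the examples. Section \ref{sec-stab} fixes the facts on stability conditions that we use. Section \ref{sec-pre} contains lemmas on skyscraper sheaves and on bundles over curves, together with the estimates needed for surfaces. The main results are proved in Section \ref{sec-main}.

\section{Unipotently large varieties}\label{sec-large}

\begin{definition}
A vector bundle is \emph{unipotent} if it has a finite filtration whose quotients are isomorphic to the structure sheaf. A morphism $f\colon C\to X$ from a curve is \emph{trivializing} if $f^*U$ is trivial for every unipotent bundle $U$ on $X$. We say that $X$ is \emph{unipotently large} if every trivializing morphism is constant.
\end{definition}

Let $\pi\colon Y\to X$ be an \'etale Galois cover whose group $G$ is a $p$-group. The only irreducible representation of $G$ over $k$ is the trivial one. Hence the bundle $\pi_*\oh_Y$, which is associated with the regular representation, is unipotent. As $\pi_*$ is exact, it takes unipotent bundles to unipotent bundles.

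\begin{proposition}\label{prop-large}
\leavevmode
\begin{enumerate}
\item If the Albanese morphism of $X$ is finite, then $X$ is unipotently large.
\item If a finite $p$-group $G$ acts freely on a unipotently large variety $Y$, then $Y/G$ is unipotently large.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Pullbacks of unipotent bundles are unipotent, and a finite morphism contracts no curve. So we may assume that $X=A$ is an abelian variety. Let $f\colon C\to A$ be trivializing, let $P$ be the Poincar\'e bundle on $A\times\hat A$, and let $T\subset\hat A$ be an infinitesimal neighbourhood of the origin. The pushforward $U$ of $P|_{A\times T}$ to $A$ is unipotent. Its pullback $f^*U$ is the pushforward to $C$ of the line bundle $L=(f\times\mathrm{id})^*P|_{C\times T}$.

Since $f^*U$ is trivial, the surjection $f^*U\to L|_{C\times\{0\}}=\oh_C$ is surjective on global sections. A lift of $1$ trivializes $L$. Thus the homomorphism $f^*\colon\hat A\to\Pic^0(C)$ vanishes on every such $T$, and is therefore zero. Its dual $\Alb(C)\to A$ is zero as well, so $f$ is constant.

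(2) Let $\pi\colon Y\to X=Y/G$ be the quotient map and let $f\colon C\to X$ be trivializing. Choose a connected component $C'$ of $C\times_XY$, with projection $f'\colon C'\to Y$. If $U$ is unipotent on $Y$, then $\pi_*U$ is unipotent, so $f'^*\pi^*\pi_*U$ is trivial. Its direct summand $f'^*U$ is then trivial too. Hence $f'$ is constant, and so is $f$.
\end{proof}

In the next two examples we use that $2\dim\Alb(Y/G)=\dim H^1(Y,\QQ_\ell)^G$ for a prime $\ell\neq p$.

\begin{example}[Wild varieties of Beauville type]\label{ex-beauville}
Put $m=2$ if $p$ is odd and $m=3$ if $p=2$. Let $G=(\ZZ/p)^m$, with basis $e_1,\dots,e_m$. Choose distinct $a_1,\dots,a_m\in k$, and let $C\to\PP^1$ be the Galois cover with group $G$ defined by
\[
y_i^p-y_i=\frac{1}{t-a_i},\qquad 1\leq i\leq m.
\]
It is branched only over the $a_i$, and the inertia group over $a_i$ is $\langle e_i\rangle$. By the Hurwitz formula, $C$ has genus $(p-1)^2$ for $p$ odd and genus $5$ for $p=2$.

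Choose an automorphism $\theta$ of $G$ that sends no $e_i$ into any $\langle e_j\rangle$. For $p$ odd, one can send the basis to $e_1+e_2,\ e_1-e_2$. For $p=2$, one can send it to $e_1+e_2,\ e_2+e_3,\ e_1+e_2+e_3$. For $n\geq2$, let $g\in G$ act on $C^n$ as $(g,\theta(g),g,\dots,g)$. If $g\neq0$, then $g$ and $\theta(g)$ do not both have fixed points on $C$, so this action is free.

The quotient $X=C^n/G$ is smooth with ample canonical bundle. It is unipotently large by Proposition \ref{prop-large}. Since $C/G=\PP^1$, we have $H^1(C^n,\QQ_\ell)^G=0$, and so $\Alb(X)=0$. For $p=3$ and $n=2$, this is a surface with $\chi(\oh_X)=1$ and $K_X^2=8$, the invariants of Beauville's complex surface.
\end{example}

\begin{example}[Igusa's threefold, cf.~\cite{Igu}]\label{ex-igusa}
Let $p=2$, and let $\tau$ be the point of order two on an ordinary elliptic curve $E$. The involutions of $E^3$ sending $(z_1,z_2,z_3)$ to
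\[
(z_1+\tau,\,-z_2,\,-z_3)\qquad\text{and}\qquad(-z_1,\,z_2+\tau,\,-z_3+\tau)
\]
generate a free action of $(\ZZ/2)^2$. The quotient has trivial canonical bundle and trivial Albanese variety, and it is unipotently large by Proposition \ref{prop-large}.
\end{example}

\begin{example}[Quotients of Drinfeld spaces]\label{ex-drinfeld}
Let $K=\mathbb{F}_p(\!(t)\!)$, let $k$ be its completed algebraic closure, and let $n\geq2$. Let $\mathfrak{D}\subset\PP^{n,\mathrm{an}}_k$ be the complement of the $K$-rational hyperplanes, viewed as a Berkovich space. For a torsion-free cocompact lattice $\Gamma\subset\mathrm{PGL}_{n+1}(K)$, the quotient $\Gamma\backslash\mathfrak{D}$ is a smooth projective $n$-fold $X_\Gamma$ with $\Alb(X_\Gamma)=0$ \cite{Mus,SS}. Assume that the normal subgroups $N\subset\Gamma$ of $p$-power index have trivial intersection. This holds after passing to a subgroup of finite index, because $\Gamma$ is a finitely generated linear group in characteristic $p$ \cite[Theorem 4.7]{Weh}.

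Then $X_\Gamma$ is unipotently large. Indeed, let $f\colon C\to X_\Gamma$ be trivializing. For each $N$ as above, the pushforward of $\oh_{X_N}$ is unipotent, so the \'etale cover $C\times_{X_\Gamma}X_N\to C$ splits completely. Therefore the topological covering $\mathfrak{D}\to X_\Gamma^{\mathrm{an}}$, pulled back to $C^{\mathrm{an}}$, has monodromy in $\bigcap N=\{1\}$. So $f$ lifts to a morphism $C^{\mathrm{an}}\to\mathfrak{D}$. The lift is constant, since $\mathfrak{D}$ lies in an affine space.
\end{example}

\section{Bridgeland stability conditions}\label{sec-stab}

We use the definitions of \cite{Bri07}. A \emph{stability condition} $\sigma=(Z,\cP)$ on $\D^b(X)$ consists of a homomorphism $Z\colon\mathrm{K}(X)\to\CC$ and full additive subcategories $\cP(\phi)$, $\phi\in\RR$, such that:
\begin{enumerate}
\item $Z(E)\in\RR_{>0}\,e^{i\pi\phi}$ for $0\neq E\in\cP(\phi)$, and $\cP(\phi+1)=\cP(\phi)[1]$;
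\item $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$;
\item each non-zero object has a finite HN filtration, with factors in $\cP(\phi_1),\dots,\cP(\phi_m)$ for some $\phi_1>\dots>\phi_m$.
\end{enumerate}
Equivalently, $\sigma$ is given by the heart $\cA=\cP((0,1])$ together with a stability function $Z$ on $\cA$ having the HN property. All our stability conditions are locally finite. In particular, each $\cP(\phi)$ is an abelian category of finite length, and its simple objects are called \emph{stable}.

\begin{definition}
A stability condition is \emph{geometric} if there is $\phi\in\RR$ such that $\oh_x$ is stable of phase $\phi$ for every $x\in X$.
\end{definition}

Fix a Euclidean norm on $\Knum(X)_\RR$. We write $\Stab(X)$ for the set of $\sigma$ such that $Z$ factors through $\Knum(X)$ and, for some $M>0$,
\begin{equation}\label{eq-support}
\|[E]\|\leq M\,|Z(E)|\quad\text{for every semistable }E.
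\end{equation}
The group $\CC$ acts freely on $\Stab(X)$ by rescaling $Z$ and translating phases. We need the deformation theorem in an effective form.

\begin{theorem}[{\cite[Theorem 1.2]{Bri07}, \cite[Theorem 1.2]{Bay}}]\label{thm-deform}
The map $\Stab(X)\to\Hom(\Knum(X),\CC)$ given by $\sigma\mapsto Z$ is a local homeomorphism. If $\sigma$ satisfies \eqref{eq-support} and $W-Z$ has operator norm less than $1/M$, then $W$ lies in its image.
\end{theorem}

The second assertion is Bayer's theorem for the quadratic form $M^2|Z(\cdot)|^2-\|\cdot\|^2$, which is negative definite on the kernel of every such $W$.

\section{Preliminary results}\label{sec-pre}

Call an exact triangle $A\to\oh_x\to B$ \emph{separating} if $A$ and $B$ are non-zero and $\Hom(A,B[i])=0$ for all $i\leq0$. The first lemma is essentially \cite[Lemma 4.1]{FLM}, applied to a skyscraper sheaf.

\begin{lemma}\label{lem-triangle}
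If $\oh_x$ is not stable for some stability condition, then it fits into a separating triangle.
\end{lemma}

\begin{proof}
If $\oh_x$ is not semistable, take for $A$ its first HN factor. Otherwise $\oh_x\in\cP(\phi)$ for some $\phi$. Choose a simple subobject $S$, and let $A\subset\oh_x$ be the largest subobject all of whose simple factors are isomorphic to $S$. Then $B=\oh_x/A$ satisfies $\Hom(A,B[i])=0$ for $i\leq0$. If $B=0$, then the length of $\oh_x$ in $\cP(\phi)$ divides $\chi(X,\oh_x)=1$, and $\oh_x$ is stable.
\end{proof}

\begin{lemma}\label{lem-finite}
In a separating triangle, the support of $A$ has positive dimension.
\end{lemma}

\begin{proof}
Suppose that $A$, and hence $B$, has finite support. Their summands at a point $y\neq x$ satisfy $A_y\cong B_y[-1]$, so they vanish. Thus $A$ and $B$ are supported at $x$. Let $a$ be the largest integer with $\cH^a(A)\neq0$, and let $b$ be the smallest integer with $\cH^b(B)\neq0$. Then
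\[
\Hom(A,B[b-a])=\Hom(\cH^a(A),\cH^b(B))\neq0,
\]
so $b>a$. The long exact sequence now shows that $\cH^a(A)\to\cH^a(\oh_x)$ is injective and that $\cH^b(\oh_x)\to\cH^b(B)$ is surjective. Hence $a=b=0$, which is absurd.
\end{proof}

The next lemma produces trivializing morphisms. A bundle on a curve is \emph{strongly semistable} if all its Frobenius pullbacks are semistable. We use two facts: the HN factors of a sufficiently high Frobenius pullback of any bundle are strongly semistable \cite[Theorem 2.7]{Lan}, and a tensor product of strongly semistable bundles is strongly semistable \cite[Theorem 6.1]{Lan}.

\begin{lemma}\label{lem-curve}
Let $V$ be a non-zero vector bundle on a curve $C$. There is a single cover of $C$ that trivializes every unipotent bundle $W$ satisfying $V\otimes W\cong V^{\oplus\rk W}$.
\end{lemma}

\begin{proof}
After a Frobenius pullback, which depends only on $V$, we may assume that the first HN factor $V_1\subset V$ is strongly semistable. Let $W$ be as in the statement, of rank $r$. The bundles $V_1\otimes W$ and $(V/V_1)\otimes W$ are iterated self-extensions of $V_1$ and of $V/V_1$, respectively. So $V_1\otimes W$ is the first HN factor of $V\otimes W$, and we get $V_1\otimes W\cong V_1^{\oplus r}$. This isomorphism induces a map
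\[
W\longrightarrow(V_1^\vee\otimes V_1)^{\oplus r}
\]
that is injective on every fibre.

Semistable bundles of degree zero form an abelian category of finite length, which contains $V_1^\vee\otimes V_1$. In this category $\oh_C$ is simple, and the unipotent bundles form a Serre subcategory. Let $W_0$ be the largest unipotent subobject of $V_1^\vee\otimes V_1$. It does not depend on $W$, and we have $W\subset W_0^{\oplus r}$.

It is enough to find a cover $g\colon C'\to C$ that trivializes $W_0$. For then $g^*W$ is a subobject of the semisimple object $g^*W_0^{\oplus r}$, and so is trivial. For any curve, $H^1(\oh)$ is spanned by classes that are killed by a power of Frobenius and classes that are fixed by Frobenius. The former vanish on an inseparable cover, and the latter vanish on Artin--Schreier covers. Hence every extension of trivial bundles splits on some cover, and $g$ exists by induction on $\rk W_0$.
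\end{proof}

For numerical stability conditions, the following statement is obtained in \cite{FLZ}. We give a direct argument that needs no assumption on $Z$.

\begin{lemma}\label{lem-phase}
If all skyscraper sheaves are semistable for a stability condition, then they have the same phase.
\end{lemma}

\begin{proof}
Suppose that $\oh_x$ and $\oh_y$ have different phases. After a rotation, the phase of $\oh_x$ lies in $(0,1)$ and the phase of $\oh_y$ lies outside $[0,1]$. Put $h(E)=\Im Z(\cH^0_{\cA}(E))\geq0$. Then $h(F)\leq h(E)+h(G)$ for every exact triangle $E\to F\to G$. Moreover $h(\oh_x)>0$ and $h(\oh_y)=0$.

Choose a finite morphism $f\colon C\to X$ from a curve, with points $x',y'$ over $x,y$. Let $g$ be the genus of $C$. For each $m\geq1$, Riemann--Roch gives an effective divisor $D\geq mx'$ that is linearly equivalent to $D'=(m+g)y'$. With $L=\oh_C(-D)\cong\oh_C(-D')$, we have exact triangles
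\[
\oh_C\to\oh_D\to L[1],\qquad \oh_{D'}\to L[1]\to\oh_C[1].
\]
The summand of $f_*\oh_D$ supported at $x$ has length at least $m$, while $h(f_*\oh_{D'})=0$. Therefore
\[
m\,h(\oh_x)\leq h(f_*\oh_D)\leq h(f_*\oh_C)+h(f_*\oh_C[1]),
\]
which fails for large $m$.
\end{proof}

\subsection{Central charges on surfaces}

In this subsection $X$ is any smooth projective surface over $k$. Fix a norm on $N=\mathrm{NS}(X)_\RR$, and let $\Amp(X)\subset N$ be the ample cone. The homomorphisms $\Knum(X)\to\CC$ that send $[\oh_x]$ to $-1$ are the maps
\[
Z_z=-\ch_2+\,\xi\cdot c_1+a\rk+\,i\,(\omega\cdot c_1-\beta\rk),\qquad z=(\omega,\beta,\xi,a)\in N\times\RR\times N\times\RR.
\]
For $\omega$ ample, put $\mu_\omega=\omega\cdot c_1/\rk$. By a \emph{$\mu_\omega$-semistable} sheaf we always mean a non-zero torsion-free one.

\begin{definition}\label{def-omega}
Consider the set of $z$ such that $\omega$ is ample and $Z_z(F)>0$ for every $\mu_\omega$-semistable sheaf $F$ of slope $\beta$. We define $\Omega(X)$ to be the interior of this set.
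\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{Kos}}]\label{thm-koseki}
There is a constant $\kappa\geq0$, depending only on $X$, with the following property. If $\omega$ is an ample divisor and $F$ is $\mu_\omega$-semistable of rank $r$, then
\[
\delta(F):=c_1(F)^2/r-2\ch_2(F)+\kappa r\geq0.
\]
\end{theorem}

The inequality extends to real ample classes $\omega$. To see this, let $F$ be $\mu_\omega$-semistable, and let $F_j$, of ranks $r_j$, be its HN factors for a rational ample class $\omega'$. Then
\[
\delta(F)=\sum_j\delta(F_j)-\frac1r\sum_{j<l}r_jr_l\Big(\frac{c_1(F_j)}{r_j}-\frac{c_1(F_l)}{r_l}\Big)^2.
\]
By the Hodge index theorem, each square is at most $(\mu^{\max}_{\omega'}(F)-\mu^{\min}_{\omega'}(F))^2/\omega'^2$. The difference $\mu^{\max}_{\omega'}(F)-\mu^{\min}_{\omega'}(F)$ is a finite convex function of $\omega'\in\Amp(X)$. It is therefore continuous, and tends to zero as $\omega'\to\omega$.

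\begin{lemma}\label{lem-estimate}
For a $\mu_\omega$-semistable sheaf $F$, write $r=\rk F$ and $t=|\mu_\omega(F)-\beta|$.
\begin{enumerate}
\item Locally on $\Amp(X)\times\RR\times N$, there are constants $c,M>0$ such that, for all $a$ and $F$,
\[
\Re Z_z(F)\geq c\,\|c_1(F)\|^2/r+(a-M)r-Mrt^2.
\]
\item Locally on $\Omega(X)$, there are constants $c,M>0$ such that, for all $F$,
\[
\Re Z_z(F)\geq c\,\big(r+\|c_1(F)\|^2/r\big)-Mrt^2.
\]
\item The set $\Omega(X)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $c_1=c_1(F)$. Theorem \ref{thm-koseki} gives
\[
\Re Z_z(F)\geq-c_1^2/(2r)+\xi\cdot c_1+(a-\kappa/2)r.
\]
By the Hodge index theorem, $-c_1^2\geq4c\|c_1\|^2-M_1(\omega\cdot c_1)^2$ for suitable locally uniform constants $c,M_1>0$. We also have $|\omega\cdot c_1|\leq r(t+|\beta|)$, and $\xi\cdot c_1\geq-c\|c_1\|^2/r-M_2r$ for a locally uniform $M_2$. Together these give the claim.

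(2) Near a given point of $\Omega(X)$, there is $\varepsilon>0$ such that $z$ stays in $\Omega(X)$ when $\beta$ and $a$ are changed by at most $\varepsilon$. If $t\leq\varepsilon$, we apply Definition \ref{def-omega} at $(\omega,\mu_\omega(F),\xi,a-\varepsilon)$ and get $\Re Z_z(F)>\varepsilon r$. A convex combination of this inequality and (1), with small enough weight on (1), has the required form. If $t>\varepsilon$, then $r\leq rt^2/\varepsilon^2$, and the claim follows from (1) after enlarging $M$.

(3) The open set $\Omega(X)$ is preserved when $a$ increases. By (1), it surjects onto the convex set $\Amp(X)\times\RR\times N$. The fibres are half-lines, so a partition of unity gives a continuous section, and $\Omega(X)$ retracts linearly onto this section.
\end{proof}

For $\omega$ ample, let $\cF_z$ consist of the torsion-free sheaves whose HN slopes are all $\leq\beta$. Let $\cT_z$ consist of the sheaves whose torsion-free quotient has all HN slopes $>\beta$. We write $\cA_z=\langle\cF_z[1],\cT_z\rangle$ for the tilted heart. If $E\in\cA_z$ and $\Im Z_z(E)=0$, then $\cH^0(E)$ has finite length, and $\cH^{-1}(E)$ is zero or $\mu_\omega$-semistable of slope $\beta$. Hence $Z_z$ is a stability function on $\cA_z$ for $z\in\Omega(X)$.

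\begin{lemma}\label{lem-support}
For $z\in\Omega(X)$, the $Z_z$-semistable objects of $\cA_z$ satisfy \eqref{eq-support}, with a constant that can be chosen locally uniformly in $z$.
\end{lemma}

\begin{proof}
Write $Z=Z_z$, let $E\in\cA_z$ be semistable, and put $\rho=|Z(E)|$. Every subobject $E'\subset E$ has $Z(E')=\lambda Z(E)+s$ for some $\lambda\in[0,1]$ and $s\geq0$. Hence
\begin{equation}\label{eq-subquot}
\Re Z(E')\geq-\rho,\qquad\Re Z(E/E')\leq\rho.
\end{equation}

Let $F_1,\dots,F_m$ be the $\mu_\omega$-HN factors either of $\cH^{-1}(E)$ or of $\cH^0(E)/\text{torsion}$. Put $r_j=\rk F_j$ and $t_j=|\mu_\omega(F_j)-\beta|$, and order the factors so that $t_1<\dots<t_m$. In the first case, $F_1[1],\dots,F_l[1]$ are the factors of a subobject of $E$. In the second case, $F_1,\dots,F_l$ are the factors of a quotient of $E$. In both cases \eqref{eq-subquot} gives
\[
\sum_{j\leq l}\Re Z(F_j)\leq\rho\qquad(1\leq l\leq m).
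\]
We also have $\sum_jr_jt_j\leq\Im Z(E)\leq\rho$.

The weights $w_j=1/\max(1,t_j)$ lie in $(0,1]$ and do not increase with $j$. Summation by parts therefore gives $\sum_jw_j\Re Z(F_j)\leq\rho$. Since $w_jt_j^2\leq t_j$, Lemma \ref{lem-estimate}(2) yields
\[
c\sum_jw_j\big(r_j+\|c_1(F_j)\|^2/r_j\big)\leq(1+M)\rho.
\]
On the other hand,
\[
r_j\leq r_j/w_j\leq w_jr_j+r_jt_j,\qquad 2\|c_1(F_j)\|\leq w_j\|c_1(F_j)\|^2/r_j+r_j/w_j.
\]
So $\sum_j(r_j+\|c_1(F_j)\|)$ is at most a locally uniform multiple of $\rho$.

The torsion subsheaf $T\subset\cH^0(E)$ has effective first Chern class, with $\omega\cdot c_1(T)\leq\rho$. As $\omega$ is ample, $\|c_1(T)\|$ satisfies a bound of the same kind. This bounds $|\rk E|$ and $\|c_1(E)\|$. Finally, $|\ch_2(E)|$ is bounded because $|\Re Z(E)|\leq\rho$.
\end{proof}

The last lemma is standard, cf.~\cite[Section 7]{Bri08}.

\begin{lemma}\label{lem-rational}
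If $z\in\Omega(X)$ is rational, then $(\cA_z,Z_z)\in\Stab(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-support}, only the HN property remains. A stability function with discrete imaginary part on a Noetherian abelian category has this property \cite[Proposition B.2]{BM}. So we show that every chain $K_1\subset K_2\subset\dots\subset E$ in $\cA_z$ stabilizes.

The numbers $\Im Z_z(K_j)$ and the subsheaves $\cH^{-1}(K_j)\subset\cH^{-1}(E)$ are eventually constant. After dividing by a late term of the chain, we may thus assume that every $K_j$ is a sheaf of finite length. Consider the exact sequence
\[
0\to\cH^{-1}(E)\to\cH^{-1}(E/K_j)\to K_j\to\cH^0(E).
\]
Its second term is torsion-free, so it lies in the double dual of the first. The image of $K_j$ lies in the largest finite-length subsheaf of $\cH^0(E)$. Hence the length of $K_j$ is bounded.
\end{proof}

\section{A criterion for all stability conditions to be geometric}\label{sec-main}

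\subsection{Proof of the main theorem}

\begin{theorem}\label{thm-geo}
If $X$ is unipotently large, then every stability condition on $\D^b(X)$ is geometric.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem-triangle} and \ref{lem-phase}, it suffices to show that there is no separating triangle. Suppose that $A\to\oh_x\to B$ is one.

Let $U$ be a unipotent bundle of rank $r$. A basis of its fibre at $x$ identifies $\oh_x\otimes U$ with $\oh_x^{\oplus r}$, so we have two exact triangles
\[
A\otimes U\to\oh_x^{\oplus r}\to B\otimes U,\qquad A^{\oplus r}\to\oh_x^{\oplus r}\to B^{\oplus r}.
\]
Both left-hand terms are iterated self-extensions of $A$, and both right-hand terms are iterated self-extensions of $B$. Thus there is no non-zero morphism of degree $\leq0$ from either left-hand term to either right-hand term. It follows that the identity of $\oh_x^{\oplus r}$ extends uniquely to a morphism from either triangle to either triangle. In particular, the two triangles are isomorphic, and
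\begin{equation}\label{eq-absorb}
A\otimes U\cong A^{\oplus r}.
\end{equation}

By Lemma \ref{lem-finite}, the support of some $\cH^i(A)$ contains a one-dimensional subvariety. Let $f\colon C\to X$ be its normalization, and let $V$ be the quotient of $f^*\cH^i(A)$ by its torsion. This is a non-zero vector bundle on $C$. Taking cohomology sheaves in \eqref{eq-absorb} and pulling back, we get
\[
V\otimes f^*U\cong V^{\oplus\rk U}
\]
for every unipotent bundle $U$ on $X$. Lemma \ref{lem-curve} now gives a cover $g\colon C'\to C$ such that $f\circ g$ is trivializing. As $f\circ g$ is not constant, this contradicts the assumption on $X$.
\end{proof}

\begin{remark}\label{rmk-igusa}
Theorem \ref{thm-geo} applies to the threefold of Example \ref{ex-igusa}. Over $\CC$, the same formulas define a Calabi--Yau threefold $X$ on which $\oh_X$ is spherical, and $X$ has a stability condition $\sigma$ by \cite{BMS}. Let $T$ be the spherical twist at $\oh_X$, so that $T(\oh_X)=\oh_X[-2]$. For $m\geq0$ there are non-zero morphisms
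\[
\oh_x\to T^m(\oh_x),\qquad T^m(\oh_x)\to\oh_X[3-2m].
\]
The first is non-zero because its cone lies in the thick subcategory generated by $\oh_X$, and $\oh_x$ does not. The second comes from Serre duality. So $T^m(\oh_x)$ is not $\sigma$-semistable for large $m$, and $T^{-m}\sigma$ is not geometric. Thus the conclusion for quotients by $p$-groups really depends on the characteristic.
\end{remark}

\subsection{The stability manifold of a surface}

\begin{theorem}\label{thm-surface}
Let $X$ be a unipotently large surface. Then $(\cA_z,Z_z)\in\Stab(X)$ for every $z\in\Omega(X)$, and the $\CC$-action induces a homeomorphism $\CC\times\Omega(X)\cong\Stab(X)$. In particular, $\Stab(X)$ is contractible.
\end{theorem}

\begin{proof}
Let $\mathsf{V}\subset\Stab(X)$ be the locus where the skyscraper sheaves have central charge $-1$ and phase $1$. By Theorem \ref{thm-geo}, the action gives $\CC\times\mathsf{V}\cong\Stab(X)$. Each $\sigma\in\mathsf{V}$ has central charge $Z_z$ for a unique $z$, and $\sigma\mapsto z$ is a local homeomorphism by Theorem \ref{thm-deform}. It remains to prove the following two claims.

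\medskip
\textbf{Claim 1.} \emph{If $\sigma\in\mathsf{V}$, then $z\in\Omega(X)$ and the heart $\cA$ of $\sigma$ equals $\cA_z$.}

We follow \cite[Section 10]{Bri08}. Let $E\in\cA$ be stable and not a skyscraper sheaf. By stability and Serre duality, $\Hom(E,\oh_x[i])=0$ for all $x$ and all $i\notin\{0,1\}$. If $E$ has phase $1$, this also holds for $i=0$. So $E$ is isomorphic to a complex of vector bundles in degrees $-1$ and $0$, and to a vector bundle in degree $-1$ if it has phase $1$.

Passing to extensions, every object of $\cA$ has cohomology only in degrees $-1$ and $0$, with $\cH^{-1}$ torsion-free. Likewise, $\cH^0$ of an object of $\cP(1)$ has finite length. Therefore $\cA$ is the tilt of $\Coh(X)$ at the torsion pair
\[
\cT=\Coh(X)\cap\cA,\qquad\cF=\Coh(X)\cap\cA[-1],
\]
see \cite[Lemma 1.1.2]{Pol}. The sheaves in $\cF$ are torsion-free and have $\Im Z_z\leq0$. Hence $\cT$ contains all torsion sheaves. Every sheaf in $\cT$ with support of positive dimension has $\Im Z_z>0$, since it does not lie in $\cP(1)$.

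In particular, $\omega$ is nef. The image of $\mathsf{V}$ is open, so $\omega$ is ample. Since $\cT$ is closed under quotients and $\cF$ under subsheaves, we get $\cT\subset\cT_z$ and $\cF\subset\cF_z$. The two torsion pairs are therefore equal, and $\cA=\cA_z$.

If $F$ is $\mu_\omega$-semistable of slope $\beta$, then $F[1]\in\cA$ has real central charge, so $Z_z(F)>0$. Using once more that the image of $\mathsf{V}$ is open, we conclude that $z\in\Omega(X)$.

\medskip
\textbf{Claim 2.} \emph{The image of $\mathsf{V}$ is all of $\Omega(X)$.}

Let $z\in\Omega(X)$, and choose rational points $z_j\in\Omega(X)$ converging to $z$. By Lemmas \ref{lem-rational} and \ref{lem-support}, the pairs $(\cA_{z_j},Z_{z_j})$ are stability conditions that satisfy \eqref{eq-support} with a common constant. By Theorem \ref{thm-deform}, some $\sigma\in\Stab(X)$ has central charge $Z_z$. It is geometric by Theorem \ref{thm-geo}, and the phase of the skyscraper sheaves is an odd integer. So an even shift of $\sigma$ lies in $\mathsf{V}$.

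\medskip
Thus $\mathsf{V}\to\Omega(X)$ is a bijective local homeomorphism, and $\Omega(X)$ is contractible by Lemma \ref{lem-estimate}(3).
\end{proof}

\begin{corollary}\label{cor-main}
Let $X$ be one of the varieties in Examples \ref{ex-beauville}, \ref{ex-igusa} and \ref{ex-drinfeld}. Then $\Alb(X)=0$, and every stability condition on $\D^b(X)$ is geometric. If $X$ is a surface, then $\Stab(X)$ is contractible.
\end{corollary}

\begin{proof}
These varieties are unipotently large, so Theorems \ref{thm-geo} and \ref{thm-surface} apply. Example \ref{ex-beauville} exists for every $k$ and every $n\geq2$, which gives Theorem \ref{thm-1.1}.
\end{proof}

On a complex variety with trivial Albanese, all unipotent bundles are trivial, and our argument gives nothing. However, the spherical twist of Remark \ref{rmk-igusa} has no counterpart on a surface with ample canonical bundle. We expect the following, which would include the complex Beauville surfaces.

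\begin{conjecture}\label{conj}
Let $X$ be a smooth complex projective surface that has a finite \'etale cover with finite Albanese morphism. Then every $\sigma\in\Stab(X)$ is geometric.
\end{conjecture}

\begin{thebibliography}{99}
\small

\bibitem{Bay} A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019).

\bibitem{BM} A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. \textbf{160} (2011).

\bibitem{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. \textbf{206} (2016).

\bibitem{Bri07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007).

\bibitem{Bri08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

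\bibitem{Del} H.~Dell, \emph{Stability conditions on free abelian quotients}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025).

\bibitem{DHL} H.~Dell, E.~Heng and A.~Licata, \emph{Fusion-equivariant stability conditions and Morita duality}, arXiv preprint (2023).

\bibitem{FLM} C.~Fan, Z.~Liu and S.~Ma, \emph{Stability manifolds of Kuznetsov components of prime Fano threefolds}, arXiv preprint (2023).

\bibitem{FLL} Y.-W.~Fan, T.-J.~Lee and C.~Li, \emph{Contractibility of stability spaces of K3 categories I: A convexity criterion}, arXiv:2612.42107.

\bibitem{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{Igu} J.~Igusa, \emph{On the structure of a certain class of Kaehler varieties}, Amer. J. Math. \textbf{76} (1954).

\bibitem{Kos} N.~Koseki, \emph{On the Bogomolov--Gieseker inequality in positive characteristic}, Int. Math. Res. Not. (2023).

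\bibitem{Lan} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. (2) \textbf{159} (2004).

\bibitem{Mac} E.~Macr\`i, \emph{Stability conditions on curves}, Math. Res. Lett. \textbf{14} (2007).

\bibitem{Mus} G.~A.~Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sb. \textbf{34} (1978).

\bibitem{Nor} A.~Nordskova, \emph{Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits}, arXiv:2607.25391.

\bibitem{Ouc} G.~Ouchi, \emph{Connected components of spaces of stability conditions on twisted K3 surfaces}, arXiv:2612.44494.

\bibitem{OY} G.~Ouchi and T.~Yoshida, \emph{Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions}, arXiv:2610.41344.

\bibitem{Pol} A.~Polishchuk, \emph{Constant families of t-structures on derived categories of coherent sheaves}, Mosc. Math. J. \textbf{7} (2007).

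\bibitem{Rek} N.~Rekuski, \emph{Contractibility of the geometric stability manifold of a surface}, arXiv preprint (2023).

\bibitem{SS} P.~Schneider and U.~Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. \textbf{105} (1991).

\bibitem{Weh} B.~A.~F.~Wehrfritz, \emph{Infinite linear groups}, Springer, 1973.

\end{thebibliography}

\end{document}
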